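\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large Resampling One Resource Suffices for Online Matching\\ with Decomposable Stochastic Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perturbed Greedy is $(1-1/e)$ competitive for vertex-weighted online bipartite matching with stochastic rewards when the success probabilities are decomposable. Goyal and Udwani proved this with a linear program over sample paths. Udwani (SOSA, 2024) gave a second proof by reduction to a theorem on $b$-matching with unknown budgets. We give a one-page proof from first principles, consisting of one induction and one integral. The idea is to run the algorithm and the offline benchmark independently, and then to rerun the algorithm with one resource given a fresh seed and the benchmark's edge outcomes. The proof needs no linear program, reduction, or critical threshold. The guarantee for time correlated rewards follows by conditioning, and the same argument also proves the $b$-matching theorem.
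\end{abstract}

\section{Introduction}

An instance of online matching with stochastic rewards is a bipartite graph $G=(I,T,E)$ with a weight $r_i\ge0$ for each \emph{resource} $i\in I$ and a probability $p_{it}$ for each edge. The \emph{arrivals} $t\in T$ appear one by one, together with their edges and probabilities. Each may be matched, immediately and only once, to an available neighbor $i$. Independently with probability $p_{it}$, this match succeeds, earns $r_i$, and \emph{consumes} $i$. Otherwise it earns nothing and $i$ stays available.

The benchmark is the best \emph{non-anticipative} offline algorithm. It sees the whole instance and may handle the arrivals in any adaptive order, matching each at most once, but it learns the outcome of a match only after making it. An online algorithm is $\alpha$ competitive if its expected reward is always at least $\alpha$ times that of the benchmark. The probabilities are \emph{decomposable} if $p_{it}=p_i\,p_t$ on every edge. Our subject is the performance of Algorithm~\ref{pg} in this case.

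\begin{algorithm}[h]
\caption{Perturbed Greedy \cite{AGKM11,GU23}}\label{pg}
\begin{algorithmic}[1]
\State Draw an independent uniform \emph{seed} $y_i\in[0,1]$ for each resource $i$.
\State Match each arrival $t$ to the available neighbor $i$, if any, that maximizes $p_{it}r_i(1-e^{y_i-1})$.
\end{algorithmic}
\end{algorithm}

\textbf{Previous work:} For unit weights and probabilities, Karp, Vazirani and Vazirani \cite{KVV90} showed that the optimal ratio is $1-1/e$. Aggarwal et al.\ \cite{AGKM11} obtained the same ratio with vertex weights. The deterministic analysis was simplified in \cite{BM08,DJK13,EFFS21}. Stochastic rewards were introduced by Mehta and Panigrahi \cite{MP12}.

We know of two proofs that Algorithm~\ref{pg} is $(1-1/e)$ competitive for decomposable probabilities. Goyal and Udwani \cite{GU23} relax the benchmark to a linear program indexed by sample paths and prove a weak duality lemma for it. They then verify each dual constraint conditionally on the outcomes of all edges but one. Udwani \cite{Udw24} first removes the factors $p_t$ by deleting arrivals at random, and then turns the factors $p_i$ into random budgets. This leaves $b$-matching with unknown budgets, for which he invokes a theorem of Albers and Schubert \cite{AS21} and Vazirani \cite{Vaz23}. His proof also covers rewards that are correlated over time.

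Both routes rest on the pattern of \cite{DJK13}. One deletes a resource and reads off a critical threshold from the resulting run. One then proves two facts about putting the resource back: no arrival is made worse off, and the resource is used when its seed is below the threshold.

Huang et al.\ \cite{HJS23} rederive the case of identical probabilities, against a benchmark that follows the arrival order, with a stochastic configuration LP. For arbitrary probabilities, Algorithm~\ref{pg} is at most $0.624$ competitive \cite{Udw24}, while other perturbation functions were recently shown to beat $1/2$ \cite{Udw26}. We do not revisit these results on arbitrary probabilities.

\textbf{Our contributions:} We prove the $(1-1/e)$ guarantee for decomposable probabilities directly, with arbitrary weights and against the benchmark above. For each resource $i$ we consider a run in which $i$ has a fresh seed and takes its edge outcomes from an independent run of the benchmark. This run is distributed exactly like the original, and every success of the benchmark at $i$ is a successful edge in it as well. A single invariant (Lemma~\ref{key}) replaces the run without $i$, the threshold, and the two facts above. Independence replaces the path-based program of \cite{GU23} and the reductions of \cite{Udw24}. No earlier result is used.

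Several ingredients are borrowed. The split of the reward between resources and arrivals is from \cite{DJK13}, in the form without duality of \cite{EFFS21}. Lemma~\ref{key} is a stochastic version of the lemma of Birnbaum and Mathieu \cite{BM08} on moving one vertex to a new rank, and is related to the no-surpassing property of \cite{Vaz23}. Comparing with the benchmark one resource at a time is the LP-free approach of Goyal, Iyengar and Udwani; see \cite{NU26}, where Greedy is analyzed on independent sample paths. Our integral, and the device of letting one participant act on an independent sample, also appear in smoothness proofs for auctions \cite{ST13,RST17}. What we believe to be new is resampling a resource with the benchmark's outcomes, and the short proof that results.

\section{Preliminaries}

We write $\alg$ and $\opt$ for Algorithm~\ref{pg} and the benchmark, and also for their expected rewards. Let $N(i)$ be the set of neighbors of $i$.

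\textbf{Runs:} Draw in advance an independent \emph{outcome} $s_{it}\in\{0,1\}$ with mean $p_{it}$ for every edge. A match along $(i,t)$ succeeds when $s_{it}=1$. The seeds $y$ and outcomes $s$ determine a \emph{run} of $\alg$.

\textbf{Non-anticipative algorithms:} Neither algorithm sees the outcome of an edge before choosing it. So a chosen edge $(i,t)$ succeeds with probability $p_{it}$, and for $\alg$ this remains true given the seeds. Let $x_{it}$ be the probability that $\opt$ matches $t$ to $i$, and let $X_{it}$ indicate that it does so successfully. Then
\begin{equation}\label{opt}
\E[X_{it}]=p_{it}x_{it},\qquad \opt=\sum_{(i,t)\in E}p_{it}r_ix_{it},\qquad \sum_i x_{it}\le1,\qquad \sum_t X_{it}\le1 .
\end{equation}

\textbf{Priorities:} We may delete all edges with $p_{it}r_i=0$. Indeed, they earn nothing, they can consume only resources of weight zero, and $\alg$ almost surely picks them only as a last resort. For decomposable probabilities, $\alg$ then matches each arrival to the available neighbor of highest \emph{priority}
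\[
\pi_i=p_ir_i(1-e^{y_i-1}),
\]
because the factor $p_t>0$ is common to all edges at $t$. Ties in priority have probability zero and are ignored.

\section{Main Results}

\begin{theorem}\label{main}
For every vertex-weighted instance with decomposable probabilities,
\[\alg\ge(1-1/e)\,\opt.\]
\end{theorem}

The constant is optimal, since the deterministic problem of \cite{KVV90} is a special case.

\subsection{Decomposable Probabilities}

Let $R$ be the run of $\alg$ on $(y,s)$. Let $u_t$ be the value $p_{jt}r_j(1-e^{y_j-1})$ of the resource $j$ to which $R$ matches $t$, whether or not the match succeeds. If $t$ is not matched, set $u_t=0$.

Draw an independent copy $(y',s')$ of $(y,s)$, and \emph{run $\opt$ on the outcomes $s'$}. For a resource $i$, let $R^i$ be the run of $\alg$ in which $i$ has seed $y'_i$ and outcomes $(s'_{it})_{t\in N(i)}$, while all other resources keep their seeds and outcomes from $R$.

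\begin{lemma}\label{key}
If $s'_{it}=1$ and $u_t<p_{it}r_i(1-e^{y'_i-1})$ for some $t\in N(i)$, then $R^i$ consumes $i$.
\end{lemma}

\begin{proof}
Let $\pi'_i$ be the priority of $i$ in $R^i$, and let $H=\{j\ne i\mid \pi_j>\pi'_i\}$. We claim that at all times,
\begin{equation}\label{inv}
\text{every resource of $H$ that is available in $R^i$ is available in $R$.}
\end{equation}
This is true initially. It can only break at an arrival $\tau$ where $R$ consumes some $j\in H$ that is still available in $R^i$. In that case $R^i$ matches $\tau$ to a resource $k$ of priority at least $\pi_j$. So $k\in H$, and by \eqref{inv} $k$ is also available to $\tau$ in $R$. As $R$ chose $j$, we have $k=j$. The two runs share the outcome $s_{j\tau}=1$, so $R^i$ consumes $j$ too, and \eqref{inv} persists.

Now take $t$ as in the statement. Since $u_t<p_t\pi'_i$, no neighbor of $t$ in $H$ is available in $R$ when $t$ arrives. By \eqref{inv}, none is available in $R^i$. Hence $R^i$ has either consumed $i$ already or matches $t$ to $i$, and this match succeeds because $s'_{it}=1$.
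\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M_i$ and $M'_i$ indicate that $i$ is consumed in $R$ and in $R^i$, respectively. When a match of $t$ to $i$ succeeds in $R$, credit $r_ie^{y_i-1}$ to $i$ and the remaining $r_i(1-e^{y_i-1})$ to $t$. The match succeeds with probability $p_{it}$, so the expected credit of $t$ is $\E[u_t]$. Thus
\begin{equation}\label{split}
\alg=\sum_i\theta_i+\sum_t\E[u_t],\qquad\text{where }\ \theta_i=\E\big[r_ie^{y_i-1}M_i\big]=\E\big[r_ie^{y'_i-1}M'_i\big].
\end{equation}
The two expressions for $\theta_i$ agree because the inputs of $R$ and $R^i$ have the same distribution.

At most one $t$ has $X_{it}=1$, and this $t$ has $s'_{it}=1$. Lemma~\ref{key} therefore gives
\begin{equation}\label{point}
M'_i\ \ge\ \sum_{t\in N(i)}X_{it}\,\one\big\{u_t<p_{it}r_i(1-e^{y'_i-1})\big\}.
\end{equation}
The variables $X_{it}$, $u_t$ and $y'_i$ are independent, since the first comes from the run of $\opt$ on $s'$ and the second from $(y,s)$. Multiply \eqref{point} by $r_ie^{y'_i-1}$, take expectations, and substitute $v=p_{it}r_i(1-e^{z-1})$:
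\begin{align*}
\theta_i&\ \ge\ \sum_{t\in N(i)}x_{it}\;\E\int_0^1p_{it}r_i\,e^{z-1}\,\one\big\{u_t<p_{it}r_i(1-e^{z-1})\big\}\,dz\\
&\ =\ \sum_{t\in N(i)}x_{it}\;\E\int_0^{(1-1/e)p_{it}r_i}\one\{u_t<v\}\,dv
\ \ge\ \sum_{t\in N(i)}x_{it}\big((1-1/e)\,p_{it}r_i-\E[u_t]\big).
\end{align*}
Summing over $i$ and using \eqref{opt}, we get $\sum_i\theta_i\ge(1-1/e)\opt-\sum_t\E[u_t]$. By \eqref{split}, this is the theorem.
\end{proof}

\textbf{Remarks:} Decomposability is used only in Lemma~\ref{key}, where all arrivals must rank the resources in the same order. The invariant \eqref{inv} never refers to the outcomes of $i$. This is why we are free to take those outcomes from the benchmark.

\subsection{Correlated Stochastic Rewards}

In the model of \emph{time correlated rewards} of \cite{Udw24}, the outcome of edge $(i,t)$ is a product $s_t\,s_i^t$. The vector $(s_t)_{t\in T}\in\{0,1\}^T$ has an arbitrary joint distribution with marginals $p_t$. The bits $s_i^t$ have mean $p_i$ and are independent of each other and of this vector. The benchmark knows the joint distribution, whereas $\alg$ uses only $p_{it}=p_ip_t$.

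\begin{theorem}\label{corr}
With time correlated rewards, $\alg\ge(1-1/e)\,\opt$. This holds even if the benchmark is told the realization of $(s_t)_{t\in T}$ in advance.
\end{theorem}

\begin{proof}
Condition on $(s_t)_{t\in T}$. Arrivals with $s_t=0$ earn nothing and consume nothing, so discard them. What remains is an instance with independent outcomes and decomposable probabilities $p_{it}=p_i$. The choices of $\alg$ on the remaining arrivals do not depend on the factors $p_t>0$, so they are the choices of Perturbed Greedy on this instance. The benchmark acts as a non-anticipative algorithm on it. Apply Theorem~\ref{main} and average over $(s_t)_{t\in T}$.
\end{proof}

\subsection{Unknown Budgets}

This subsection is not needed for the results above. It shows that the theorem on which \cite{Udw24} relies follows from the same argument. Suppose that resource $i$ earns $r_i$ for each success and stays available until it has had $b_i\ge1$ successes. The benchmark knows the integer budgets $b_i$. The algorithm still draws one seed per resource and observes only which resources are available.

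\begin{theorem}\label{budget}
With decomposable probabilities and arbitrary budgets, $\alg\ge(1-1/e)\,\opt$.
\end{theorem}

\begin{proof}
Let $M_i$ and $M'_i$ now count the successes of $i$ in $R$ and $R^i$. In the proof of Theorem~\ref{main}, only \eqref{point} needs a new justification.

We claim that each $j\in H$ always has at least as many successes in $R^i$ as in $R$, which implies \eqref{inv}. Suppose $R$ successfully matches $\tau$ to $j\in H$. If $j$ is unavailable in $R^i$, it already has the maximum of $b_j$ successes there. Otherwise $R^i$ makes the same successful match, exactly as in Lemma~\ref{key}. This proves the claim.

If $R^i$ exhausts $i$, then $M'_i=b_i\ge\sum_tX_{it}$. If not, then by \eqref{inv} it matches to $i$ every $t\in N(i)$ with $u_t<p_t\pi'_i$, and each such match with $X_{it}=1$ succeeds. In both cases \eqref{point} holds.
\end{proof}

When all probabilities equal $1$, this is the $b$-matching theorem of \cite{AS21,Vaz23}.

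\section{Conclusion}

Giving one resource a fresh seed and the benchmark's outcomes is enough to derive the optimal guarantee for decomposable probabilities, including time correlated rewards and unknown budgets. The only step that fails for arbitrary probabilities is Lemma~\ref{key}, and the upper bound of \cite{Udw24} shows that some loss is unavoidable there. It would be interesting to know whether an approximate form of \eqref{point} gives a short proof of the recent guarantees above $1/2$ in \cite{Udw26}.

\end{document}
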